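\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{A nodal observer for gas networks with hydrogen blending:\\
A short proof of exponential synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gugat and Giesselmann showed that a nodal observer for the isothermal Euler
equations with hydrogen blending on a network synchronizes exponentially fast
in $L^2$, up to the size of the measurement error. We give a simpler proof in
which one pair of weights and one condition on the observer parameters serve
all three Riemann invariants. The hydrogen error is weighted with the gas
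density and with the flux weight of the sound wave that travels downstream.
The complete error then satisfies a single linear differential inequality.
\end{abstract}

\section*{Introduction}

When hydrogen is fed into a natural gas network, the operator needs to know
pressure, flow and composition along the pipes, but can measure them only at
isolated points. Gugat and Giesselmann \cite{GG} proposed to run a copy of the
flow model and to insert the measurements at each node $v$ with a weight
$1-\mu^v$. Their main result says that, for classical solutions with suitable a
priori bounds and for small $\mu^v$, the $L^2$-error of this observer decays
exponentially to the level of the measurement error. It has two parts.
Theorem 5.2 of \cite{GG} treats the acoustic errors $\delta_\pm$, which describe
density and flow rate. Theorem 6.2 treats the error $\delta_0$ in the hydrogen
concentration. Our numbering and comments refer to the arXiv version of
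\cite{GG}; we have not compared it with the journal version.

We prove both parts. In \cite{GG} the hydrogen part has a Lyapunov analysis of
its own. It needs a second family of exponential weights with a new parameter,
a bound for the derivative of the hydrogen velocity, a second, unquantified
smallness condition on $\mu^v$, and a Gronwall lemma with square roots and a
time-dependent forcing. Two observations remove all four.

First, in each pipe the hydrogen travels in the same direction as one of the
two sound waves. The hypotheses of the acoustic part already say that the flux
weight of this wave decreases along the pipe and is compatible with $\mu^v$ at
the nodes. This is all that a weight for the hydrogen has to do, since
conservation of mass takes care of compression and mixing. So we use the same
weight again.

Second, the acoustic estimate produces negative terms, in the pipes and at the
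nodes, of exactly the kind through which $\delta_\pm$ drives $\delta_0$. We keep
these terms and add the two Lyapunov functions before integrating in time. This
also closes a gap in \cite{GG}, where the nodal values of $\delta_\pm$ in the
mixing rule are bounded by appeal to the $L^2$-estimate.

For the acoustic part we keep the method of \cite{GG}, whose weights occur in
the hypotheses, and reduce it to two pointwise inequalities. The smallness
condition and the decay rate are those of \cite{GG}. The printed statement of
the hydrogen part needs two small corrections, which we explain in
Remark \ref{rem:corr}.

The tools that we use are known. Exponential weights for hyperbolic systems are
developed in \cite{CAB,BC}. The weighted norm in which the acoustic node
conditions are isometric comes from the semilinear observer of
\cite[Lemma 2]{GGK}. Jensen's inequality at mixing nodes is used in \cite{EP}
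for transport by a given stationary flow. Adding the Lyapunov functions of a
cascade is a standard device in input-to-state stability, see \cite{ST}.
Related work treats distributed measurements \cite{GiGK}, the number of
measurement points needed for the linear wave equation \cite{GK}, and the
synchronization of the velocities within a mixture \cite{G}. We know of no
other proof of the result of \cite{GG}. Our contribution is the choice of the
hydrogen weight and the resulting treatment of the nodes.

Sections \ref{sec:model}--\ref{sec:systems} recall the model, the node
conditions and the observer. The acoustic part is proved in
Section \ref{sec:acoustic} and the hydrogen part in Section \ref{sec:hydrogen}.
The proofs use no result from the literature.

\section{The Euler equations with hydrogen transport}\label{sec:model}

The network is a finite graph $(V,E)$. The edge $e$ is a pipe $[0,L^e]$ with
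diameter $D^e>0$ and friction parameter $\nu^e>0$. We omit the index $e$ when
only one pipe is involved. The density $\rho>0$ and the flow rate $q$ of the
mixture and the hydrogen density $\rho_{(h)}$ satisfy
\begin{equation}\label{euler}
\rho_t+q_x=0,\qquad
q_t+\Big(p(\rho)+\frac{q^2}{\rho}\Big)_x=-4\nu\,\frac{q|q|}{\rho},\qquad
(\rho_{(h)})_t+\Big(\frac{q\,\rho_{(h)}}{\rho+\gamma}\Big)_x=0 .
\end{equation}
Here $\gamma\ge0$ is a constant, and the pressure law $p$ is $C^2$ with $p'>0$.

\subsection{Riemann invariants}

The Riemann invariants and the characteristic speeds are
\[
U_\pm=\int_1^\rho\frac{\sqrt{p'(r)}}{r}\,dr\pm\frac q\rho,\quad
U_0=\frac{\rho_{(h)}}{\rho+\gamma},\qquad
\lambda_\pm=\frac q\rho\pm\sqrt{p'(\rho)},\quad
\lambda_0=\frac{q}{\rho+\gamma}.
\]
The quantities $\rho,q,\lambda_\pm,\lambda_0$ are $C^1$-functions of
$(U_+,U_-)$ alone, and we write $\rho(U)$, $q(U)$ and so on. A classical
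solution is one that is $C^1$ on each $[0,T]\times[0,L^e]$. For such solutions
\eqref{euler} is equivalent to
\begin{equation}\label{diag}
(\partial_t+\lambda_\pm(U)\partial_x)U_\pm=\mp\nu\,|U_+-U_-|\,(U_+-U_-),\qquad
(\partial_t+\lambda_0(U)\partial_x)U_0=0 .
\end{equation}

\section{The coupling at the nodes}\label{sec:nodes}

Let $E_0(v)$ be the set of pipes that meet at $v$. The node is a boundary node
if $|E_0(v)|=1$ and an interior node otherwise. In formulas at a node, functions
on $e\in E_0(v)$ are evaluated at the end of $e$ that lies at $v$. If this end
is $L^e$, put $n^e=1$, $U^e_\inn=U^e_+$ and $U^e_\out=U^e_-$. If it is $0$, put
$n^e=-1$, $U^e_\inn=U^e_-$ and $U^e_\out=U^e_+$. We use the same convention for
other quantities with an index $\pm$.

For $\xi\in\mathbb R^{E_0(v)}$ define
\[
|\xi|_v^2=\sum_{e}(D^e)^2(\xi^e)^2,\qquad
(K^v\xi)^e=2\,\frac{\sum_f(D^f)^2\xi^f}{\sum_f(D^f)^2}-\xi^e .
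\]
With respect to $|\cdot|_v$, the map $K^v$ is the orthogonal reflection in the
line of constant vectors. Hence
\begin{equation}\label{iso}
|K^v\xi|_v=|\xi|_v .
\end{equation}
At a boundary node $K^v$ is the identity. At an interior node the physical
coupling condition is $U_\out=K^vU_\inn$. It says that $U^e_++U^e_-$ does not
depend on $e$ and that $\sum_e(D^e)^2(U^e_\inn-U^e_\out)=0$. In other words, all
pipes have the same density at $v$, and $\sum_e n^e(D^e)^2q^e=0$.

To describe the mixing of hydrogen, let
$I(U)=\{e\in E_0(v):n^e\lambda_0(U^e)\ge0\}$ be the set of pipes that feed $v$.
The mass fluxes and the mixing ratios are
\[
m^e(U)=(D^e)^2|q(U^e)|,\qquad
\alpha^f(U)=\frac{(D^f)^2|\lambda_0(U^f)|}{\sum_{e\in I(U)}(D^e)^2|\lambda_0(U^e)|}
\quad(f\in I(U)).
\]
Suppose that $U_\out=K^vU_\inn$ and that there is flow through $v$. Equal
densities give $\alpha^f=m^f/\sum_{e\in I(U)}m^e$, and the inflow equals the
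outflow. Thus
\begin{equation}\label{mass}
\alpha^f(U)\sum_{e\notin I(U)}m^e(U)=m^f(U)\qquad(f\in I(U)).
\end{equation}

\section{The system (S), the observer (R) and the error equations}
\label{sec:systems}

Let numbers $\mu^v\in[0,1]$, boundary data $u_\sigma^v,u_0^e$ and nodal
measurement errors $Z_\out,Z_0$ be given. The observed state $S$ solves
\eqref{diag} with initial state $y$ and the node conditions
\[
\textbf{(S)}\quad\left\{
\begin{array}{ll}
S_\out=\mu^vS_\inn+(1-\mu^v)u^v_\sigma & \text{at boundary nodes},\\[2pt]
S_0^e=u_0^e & \text{at boundary nodes, } e\notin I(S),\\[2pt]
S_\out=K^vS_\inn & \text{at interior nodes},\\[2pt]
S_0^e=\sum_{f\in I(S)}\alpha^f(S)S_0^f & \text{at interior nodes, } e\notin I(S).
\end{array}\right.
\]
The observer $R$ solves \eqref{diag} with initial state $z$ and, in the same
four cases with $I(R)$ in place of $I(S)$,
\[
\textbf{(R)}\quad\left\{
\begin{array}{l}
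R_\out=\mu^vR_\inn+(1-\mu^v)(u^v_\sigma+Z_\out),\\[2pt]
R_0^e=u_0^e+Z_0^e,\\[2pt]
R_\out=\mu^vK^vR_\inn+(1-\mu^v)(S_\out+Z_\out),\\[2pt]
R_0^e=\mu^v\sum_{f\in I(R)}\alpha^f(R)R_0^f+(1-\mu^v)(S_0^e+Z_0^e).
\end{array}\right.
\]
As in the two theorems of \cite{GG}, the existence of classical solutions on
$[0,T]$ is a hypothesis. By subtraction, the error $\delta=R-S$ is a classical
solution of $(\partial_t+\lambda_\iota(R)\partial_x)\delta_\iota=F_\iota$,
$\iota\in\{+,-,0\}$, with
\begin{equation}\label{F}
F_\pm=k\,(\delta_\mp-\delta_\pm)-[\lambda_\pm(R)-\lambda_\pm(S)]\,\partial_xS_\pm,
\qquad
F_0=-[\lambda_0(R)-\lambda_0(S)]\,\partial_xS_0 .
\end{equation}
Here $k=k(t,x)$ is a difference quotient of the increasing function
$r\mapsto\nu|r|r$, so
\begin{equation}\label{k}
0\le k\le2\nu\max\{|S_+-S_-|,\,|R_+-R_-|\}.
\end{equation}
At every node, boundary or interior, we have
\begin{equation}\label{diffnode}
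\delta_\out=\mu^vK^v\delta_\inn+(1-\mu^v)Z_\out .
\end{equation}

We write $\|f\|^2=\sum_e\int_0^{L^e}|f^e|^2dx$ and
$\delta_\sigma=(\delta_+,\delta_-)$. For functions $H$, $P$ that are $C^1$ on
each pipe, the fundamental theorem of calculus gives
\begin{equation}\label{balance}
\frac{d}{dt}\sum_{e}(D^e)^2\!\int_0^{L^e}\!H\,dx
=\sum_{e}(D^e)^2\!\int_0^{L^e}\!(\partial_tH+\partial_xP)\,dx
+\sum_{v}\Phi^v[P],
\end{equation}
where $\Phi^v[P]=-\sum_{e\in E_0(v)}n^e(D^e)^2P^e$. Each of the two proofs below
estimates $\partial_tH+\partial_xP$ in the pipes and $\Phi^v[P]$ at the nodes.

\section{An $L^2$-Lyapunov function for the acoustic error}\label{sec:acoustic}

For given positive numbers $\psi$ and $B^e_\pm$, define the weights and the flux
weights
\[
h^e_\pm(x)=B^e_\pm\exp(\mp\psi x),\qquad
a^e_\pm(t,x)=h^e_\pm(x)\,|\lambda_\pm(R^e(t,x))| .
\]
Let $\kappa^e$ be the maximum of $h^e_+/h^e_-$ and $h^e_-/h^e_+$ over
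$[0,L^e]$. At a node put
\[
\underline C^v(t)=\min_{e\in E_0(v)}a^e_\inn,\qquad
\overline C^v(t)=\max_{e\in E_0(v)}a^e_\out,\qquad
d_v(t)=\big(|\delta_\inn|_v^2+|\delta_\out|_v^2\big)^{1/2}.
\]
Our Lyapunov function is $\cE=\sum_e(D^e)^2\int_0^{L^e}H\,dx$, with density and
flux
\[
H=h_+\delta_+^2+h_-\delta_-^2,\qquad P=a_+\delta_+^2-a_-\delta_-^2 .
\]

\begin{theorem}[{\cite[Theorem 5.2]{GG}}]\label{thm:acoustic}
Let $(S_+,S_-)$ and $(R_+,R_-)$ be classical solutions on $[0,T]$ with values in
a compact convex set $\cU$ of states with positive density. Let $\beta$ bound
the absolute values of the first partial derivatives of $\lambda_\pm$ on $\cU$.
Assume that, with positive numbers $M,\hat M,c,\varepsilon_0$, on all pipes
\begin{gather}
|S_+-S_-|\le3M,\qquad |R_+-R_-|\le3M,\qquad|\partial_xS_\pm|\le\hat M,\label{A1}\\
\tfrac34c\le\pm\lambda_\pm(R)\le\tfrac54c,\qquad
|\partial_x(\lambda_\pm(R))|\le\varepsilon_0,\label{A2}
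\end{gather}
and that
\begin{equation}\label{A3}
\chi:=\min_{e\in E}\Big(\tfrac34\psi c-\varepsilon_0
-(12\nu^eM+4\beta\hat M)\kappa^e\Big)>0 .
\end{equation}
Assume further that for all $t\in[0,T]$
\begin{equation}\label{A4}
2(\mu^v)^2\,\overline C^v(t)\le\underline C^v(t)\qquad(v\in V)
\end{equation}
and $2\sum_v\sum_{e\in E_0(v)}|Z^e_\out|^2\le\eta_\sigma$. Then
\begin{equation}\label{res1}
\|\delta_\sigma(t)\|^2\le C_1\exp(-\chi t)\,\|\delta_\sigma(0)\|^2
+C_1\frac{\eta_\sigma}{\chi}\qquad(0\le t\le T).
\end{equation}
\end{theorem}

Here and below, all constants, including those implied by $O(\cdot)$, depend
only on the model, the weights $h_\pm$, the set $\cU$ and the numbers in the a
priori bounds. They do not depend on $T$, on the measurement errors or on the
particular solutions. The value of $C$ may change from line to line.

\begin{remark}
The hypotheses of \cite{GG} imply ours. There the solutions lie within distance
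$M$ of a steady state $J$ with $|J_+-J_-|\le M$, which gives the bounds $3M$.
(The distance bound is displayed for $S$, and the proof in \cite{GG} uses it for
both solutions.) The condition on $\mu^v$ in \cite{GG} is \eqref{A4} with an
additional factor $\hat C^v$ on the left. This factor bounds the Euclidean
operator norm of $K^v$, so $\hat C^v\ge1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:acoustic}]
\emph{Pipes.} The error equations give
\[
\partial_tH+\partial_xP
=\sum_\pm\big(\pm(\partial_xa_\pm)\,\delta_\pm^2+2h_\pm\delta_\pm F_\pm\big),
\]
and by \eqref{A2}
\begin{equation}\label{decrease}
\pm\partial_xa_\pm=\partial_x\big(h_\pm\lambda_\pm(R)\big)
\le-\big(\tfrac34\psi c-\varepsilon_0\big)h_\pm .
\end{equation}
Since $k\ge0$, \eqref{F} yields
$\delta_\pm F_\pm\le k|\delta_+\delta_-|
+\beta\hat M|\delta_\pm|(|\delta_+|+|\delta_-|)$.
As $k\le6\nu M$ by \eqref{k}, it follows that
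\[
\sum_\pm2h_\pm\delta_\pm F_\pm
\le\max\{h_+,h_-\}\,(2k+4\beta\hat M)(\delta_+^2+\delta_-^2)
\le(12\nu M+4\beta\hat M)\,\kappa H .
\]
Hence $\partial_tH+\partial_xP\le-\chi H$.

\emph{Nodes.} From \eqref{diffnode}, \eqref{iso} and
$(r+s)^2\le\frac32r^2+3s^2$ we get
\[
|\delta_\out|_v^2\le\tfrac32(\mu^v)^2|\delta_\inn|_v^2+C\eta_\sigma .
\]
In particular $d_v^2\le\frac52|\delta_\inn|_v^2+C\eta_\sigma$. Now \eqref{A4}
gives
\[
\Phi^v[P]\le\overline C^v|\delta_\out|_v^2-\underline C^v|\delta_\inn|_v^2
\le-\tfrac14\underline C^v|\delta_\inn|_v^2+C\eta_\sigma
\le-b\,d_v^2+C\eta_\sigma
\]
with a constant $b>0$, because $a_\pm$ lies between two positive constants.

By \eqref{balance} we conclude that
\begin{equation}\label{lyap1}
\cE'\le-\chi\,\cE-b\sum_vd_v^2+C\eta_\sigma .
\end{equation}
Multiplying by $\exp(\chi t)$ and integrating, we obtain
$\cE(t)\le\exp(-\chi t)\cE(0)+C\eta_\sigma/\chi$. This proves \eqref{res1},
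since $\cE$ is equivalent to $\|\delta_\sigma\|^2$.
\end{proof}

\section{An $L^2$-Lyapunov function for the complete error}\label{sec:hydrogen}

Suppose that $\lambda_0(R)$ vanishes nowhere. Then it has a fixed sign
$s^e\in\{+,-\}$ on $[0,T]\times[0,L^e]$, and the sound wave with index $s^e$
travels downstream. We freeze its flux weight at time zero and put
\[
g^e(x)=a^e_{s^e}(0,x),\qquad
H_0=g\,(\rho(R)+\gamma)\,\delta_0^2,\qquad P_0=g\,q(R)\,\delta_0^2 .
\]
Let $\cE_0=\sum_e(D^e)^2\int_0^{L^e}H_0\,dx$. We denote by $\zeta^e$ the
hydrogen measurement error as it enters \textbf{(R)}. Thus $\zeta^e=Z_0^e$ at
boundary nodes and $\zeta^e=(1-\mu^v)Z^e_0$ at interior nodes.

\begin{theorem}[{\cite[Theorem 6.2]{GG}}]\label{thm:hydrogen}
Let $S$ and $R$ be classical solutions on $[0,T]$ that satisfy the hypotheses of
Theorem \ref{thm:acoustic}, and let $M_0$ be a bound for $|S_0|$, $|R_0|$ and
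$|\partial_xS_0|$. Assume that $|\lambda_0(R)|\ge w$ with a constant $w>0$, and
that $|\zeta^e|^2\le\eta_0$ at all nodes and times for $e\notin I(R)$. Then,
with $\chi_0=2\chi w/(5c)$,
\begin{equation}\label{res2}
\|\delta(t)\|^2\le C_0\exp(-\chi_0t)\,\|\delta(0)\|^2+C_0(\eta_0+\eta_\sigma)
\qquad(0\le t\le T),
\end{equation}
where $\|\delta\|^2=\|\delta_\sigma\|^2+\|\delta_0\|^2$.
\end{theorem}

\begin{remark}\label{rem:corr}
Every pair of classical solutions has a bound $M_0$; we name it because $C_0$
depends on it. We do not need the bound for $\partial_x(\lambda_0(R))$ assumed
in \cite{GG}, nor that $S$ and $R$ have the same flow directions. Apart from
this, the statement differs from the printed one in two points, and both changes
are necessary.

(a) In \cite{GG} the estimate for $\|\delta_0(t)\|^2$ has only
$\|\delta_0(0)\|^2$ on the right. That form follows from \eqref{res2} whenever
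its right-hand side is nonzero, if $C_0$ may depend on the data, as the constant
$D_0$ in the proof in \cite{GG} does. When the right-hand side is zero, it can
fail. Take one pipe, $\mu^v=0$, $Z=0$ and a slow steady flow $y_\pm$. Let
$z_0=y_0$ and $z_\pm=y_\pm\pm\varphi$, where $y_0$ and $\varphi$ are small
smooth bumps inside the pipe with $\varphi y_0'\not\equiv0$. The hypotheses hold
for a short time and $\delta_0(0,\cdot)=0$, but by \eqref{F}
$\partial_t\delta_0(0,\cdot)=-\rho\varphi y_0'/(\rho+\gamma)\not\equiv0$.

(b) In \cite{GG}, $\eta_0$ bounds a weighted sum of the terms
$(1-\mu^v)|Z_0|^2$. This implies our bound for $\zeta^e$ up to a constant
factor, unless $\mu^v=1$ at a boundary node where gas enters the network. At
such a node $\delta_0=Z_0$, so $Z_0$ has to be bounded there as well.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hydrogen}]
Unless another argument is shown, $\rho,q,\lambda_0,m^e,\alpha^f$ and $I$ are
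evaluated at $R$. The functions $g$, $\rho$, $|\lambda_0|$ and $|q|$ lie between
positive constants, and $\lambda_0(\cdot)$ and $q(\cdot)$ are Lipschitz on
$\cU$.

\emph{Pipes.} Since $\rho_t+q_x=0$ and $q=(\rho+\gamma)\lambda_0$, we have
\[
\partial_tH_0+\partial_xP_0
=(\rho+\gamma)\big(g'\lambda_0\,\delta_0^2+2g\,\delta_0F_0\big).
\]
Write $s=s^e$. By \eqref{decrease} at $t=0$, \eqref{A3} and
$g\le\frac54c\,h_s$,
\[
g'\lambda_0=s\,g'\,|\lambda_0|\le-\chi w\,h_s\le-2\chi_0\,g .
\]
Moreover $2\delta_0F_0\le\chi_0\delta_0^2+F_0^2/\chi_0$, and $F_0^2\le CH$ by
\eqref{F}. Hence
\begin{equation}\label{pipe0}
\partial_tH_0+\partial_xP_0\le-\chi_0H_0+CH .
\end{equation}

\emph{Nodes.} Fix $v$ and $t$. We claim that
\begin{equation}\label{node0}
\Phi^v[P_0]=\sum_{e\notin I}g^em^e(\delta_0^e)^2-\sum_{f\in I}g^fm^f(\delta_0^f)^2
\le C(d_v^2+\eta_0).
\end{equation}
Since $|\delta_0|\le2M_0$, the left-hand side is bounded by a constant. So it
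suffices to prove \eqref{node0} when $d_v$ is below a positive constant of our
choice. We have
\[
\lambda_0(S^e)=(1+O(d_v))\,\lambda_0(R^e),\qquad q(S^e)=(1+O(d_v))\,q(R^e).
\]
For small $d_v$, therefore, $I(S)=I$, and $m^e(S)$, $\alpha^f(S)$ agree with
$m^e$, $\alpha^f$ up to factors $1+O(d_v)$. At a boundary node either $e\in I$
or $\delta_0^e=\zeta^e$, and \eqref{node0} follows. At an interior node $S$
satisfies \eqref{mass}, so for small $d_v$
\[
\alpha^f\sum_{e\notin I}m^e\le\tfrac43\,m^f\qquad(f\in I).
\]
Subtracting the mixing rules in \textbf{(R)} and \textbf{(S)} gives
\[
\delta_0^e=\mu^v\sum_{f\in I}\alpha^f\delta_0^f+\zeta^e+O(d_v)\qquad(e\notin I).
\]
The $\alpha^f$ sum to one. By $(r+r')^2\le\frac32r^2+3r'^2$ and Jensen's
inequality, the last two displays imply
\[
\sum_{e\notin I}m^e(\delta_0^e)^2
\le2(\mu^v)^2\sum_{f\in I}m^f(\delta_0^f)^2+C(d_v^2+\eta_0).
\]
The downstream sound wave enters $v$ on the pipes in $I$ and leaves $v$ on the
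others. Thus $g^f\ge\underline C^v(0)$ for $f\in I$ and
$g^e\le\overline C^v(0)$ for $e\notin I$. Multiplying the last display by
$\overline C^v(0)$ and using \eqref{A4} at $t=0$, we obtain \eqref{node0}.

\emph{Sum.} By \eqref{balance}, \eqref{pipe0} and \eqref{node0}, there is a
constant $C_*>0$ with
\[
\cE_0'\le-\chi_0\,\cE_0+C_*\Big(\cE+\sum_vd_v^2+\eta_0\Big).
\]
Multiply this by $\varepsilon=\min\{\chi/2,b\}/C_*$ and add \eqref{lyap1}. We
have $\chi_0\le\chi/2$, because
$w\le|q/\rho|=\frac12|\lambda_+(R)+\lambda_-(R)|\le c/4$. Therefore
\[
(\cE+\varepsilon\cE_0)'\le-\chi_0\,(\cE+\varepsilon\cE_0)+C(\eta_0+\eta_\sigma).
\]
Since $\cE+\varepsilon\cE_0$ is equivalent to $\|\delta\|^2$, integration as
before proves \eqref{res2}.
\end{proof}

\section{Conclusion}

As long as the velocity in the observer stays away from zero, the conditions of
\cite{GG} that synchronize density and flow rate also synchronize the hydrogen
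concentration. The acoustic node conditions are reflections, the mixing rule is
an average, and the hydrogen follows one of the sound waves through the network.
For this reason the single condition \eqref{A4} controls all node terms, and the
complete error satisfies one linear differential inequality. As in \cite{GG},
the result is conditional on a priori bounds for classical solutions.

\end{document}
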